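\documentclass[10pt, reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\jk}{\langle k\rangle}

\begin{document}

\title{Asymptotics of linearized cosmological perturbations\\ for general equations of state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Allen and Rendall studied the asymptotics of scalar perturbations of flat homogeneous and isotropic fluid cosmologies, assuming that the equation of state is linear or has an expansion in powers of the density. Here that assumption is removed. At the singularity, smooth solutions have a complete expansion and are parametrized by two free functions under a single condition, whose growth rate is optimal. For analytic solutions no such condition is needed. At late times, for equations of state with scale-invariant derivative bounds, solutions behave like rescaled free waves if and only if an explicit integral converges. Convergence of a second integral is necessary and sufficient for the perturbations to freeze. The critical case left open by Allen and Rendall lies between the two thresholds and is also settled.
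\end{abstract}

\section{Introduction}

On the largest scales the universe is usually modelled by a Friedmann-Lema\^itre-Robertson-Walker (FLRW) solution of the Einstein-Euler equations, and the structures seen in it are traced back to small perturbations of that solution. The matter enters through an equation of state $p=f(\epsilon)$ relating the pressure to the energy density. The behaviour of perturbations near the big bang is governed by $f$ at arbitrarily high densities, and their final fate by $f$ at arbitrarily low densities. Little is known about $f$ in these regimes, so it is desirable to find out which conclusions depend on its detailed form.

Consider a flat FLRW model with spatial topology $T^3$, conformal time $\eta\in(0,\infty)$, scale factor $a$ and $\cH=a'/a$. Its scalar perturbations are described by a potential $\Phi$ which satisfies \cite{mukhanov}
\begin{equation}\label{main}
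\Phi''+3(1+f'(\epsilon))\cH\Phi'+3\Big(f'(\epsilon)-\frac{f(\epsilon)}{\epsilon}\Big)\cH^2\Phi-f'(\epsilon)\Delta\Phi=0 .
\end{equation}
For linear $f$, Allen and Rendall \cite{AR} proved that solutions are parametrized by two coefficients of an expansion at $\eta=0$. They also parametrized them by two constants and a solution of the flat wave equation which describes the limit $\eta\to\infty$. For nonlinear $f$ with a differentiable expansion in powers of $\epsilon$ they obtained asymptotics, but did not show that the asymptotic data are free. If $f$ behaves like $\epsilon^{1+\sigma}$ at low density, they found that waves propagate forever for $\sigma<\frac13$ and freeze for $\sigma>\frac13$. The case $\sigma=\frac13$ and the extension to Sobolev spaces were left open.

General theories of asymptotic data for wave equations with time-dependent coefficients have since been developed by Ringstr\"om \cite{ringstrom}, Franco Grisales \cite{franco} and Sabitbek and Shao \cite{SS}. Li \cite{li} found the exact function spaces on Kasner backgrounds, and Tawfik \cite{tawfik} studied scalar perturbations near the singularity with a cosmological constant. In these works the normalized coefficients converge or have a definite rate of growth, as is the case for \eqref{main} when $f$ behaves like a power. Scattering for waves with time-dependent damping was studied by Wirth \cite{wirth}. A necessary and sufficient condition for integrable damping is due to Yamazaki \cite{yamazaki}, and a related criterion for Krein strings to Bessonov and Denisov \cite{BD}. For the nonlinear equations, Bernhardt, Fajman and Wyatt \cite{BFW} recently proved future stability for polytropes with $\sigma<\frac13$.

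In this paper neither an expansion of $f$ nor a limit of $f'$ is assumed. Sect.~\ref{prelim} brings \eqref{main} to a normal form. In Sect.~\ref{sing} the expansion at the singularity and the parametrization by two free functions are proved under the sole condition
\begin{equation}\label{H}
\int_1^\epsilon\frac{\max\{f'',0\}}{f'}=O(\log\epsilon)\qquad(\epsilon\to\infty)
\end{equation}
(Theorem \ref{Tsing}). This condition follows from the bound $|\epsilon f''|\le Cf'$, which is assumed in \cite{AR} in addition to the expansion. Theorem \ref{Tsob} identifies the exact Sobolev spaces under somewhat stronger assumptions. Theorem \ref{Topt} shows that \eqref{H} can be dropped for analytic solutions, while for smooth solutions $\log\epsilon$ cannot be replaced by any function growing faster.

Sect.~\ref{waves} concerns late times and equations of state which satisfy
\begin{equation}\label{R}
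|\epsilon f''|+|\epsilon^2f'''|\le Cf'
\end{equation}
at low density, as all those of \cite{AR} other than dust do. Let $m(\epsilon)=\exp\int_1^\epsilon(\epsilon_1+f(\epsilon_1))^{-1}d\epsilon_1$ be the mass density. Theorem \ref{Twave} states that the description by free waves holds if and only if
\begin{equation}\label{W}
\int_0^1\frac{d\epsilon}{m(\epsilon)^{1/3}\sqrt{\epsilon f'(\epsilon)}}<\infty .
\end{equation}
The condition remains necessary when an arbitrary amplitude and an arbitrary change of time are allowed. In Sect.~\ref{beyond} it is shown, without \eqref{R}, that freezing occurs if and only if
\begin{equation}\label{F}
\int_0^1\epsilon^{-4/3}f'(\epsilon)\,d\epsilon<\infty
\end{equation}
(Theorem \ref{Tfreeze}). For convex $f$ every solution converges, and the limit is constant unless \eqref{F} holds (Theorem \ref{Tconvex}). Theorem \ref{Tcrit} treats a range between the thresholds which contains $\sigma=\frac13$.

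\section{Preliminaries}\label{prelim}

Throughout, an equation of state is a smooth function $f$ on $(0,\infty)$ with $f(0+)=0$ and $0<f'\le1$. Dust, for which \eqref{main} is an explicitly solvable ODE, is left aside. The torus is $(\mathbf R/2\pi\mathbf Z)^3$. Fourier coefficients carry a hat and are indexed by $k\in\mathbf Z^3$, and $\jk=(1+|k|^2)^{1/2}$. The relation $A\asymp B$ means $C^{-1}B\le A\le CB$. Constants may depend on the background but not on $k$, the time or the solution. A prime means $d/d\eta$, except on $f$.

Put $c=\sqrt{f'}$, $w=f/\epsilon\in(0,1]$ and $N=\log a$. The background satisfies $\cH^2=\frac{8\pi G}{3}a^2\epsilon$ and $\epsilon'=-3\cH(\epsilon+f)$. Thus $m$ is proportional to $a^{-3}$ and
\begin{equation}\label{bg}
\frac{\epsilon_N}{\epsilon}=-3(1+w),\qquad \frac{\cH_N}{\cH}=-\frac{1+3w}{2},\qquad w_N=-3(1+w)(c^2-w).
\end{equation}
Since $(1/\cH)'\in[\frac12,2]$, placing the singularity at $\eta=0$ gives $\frac12\le\eta\cH\le2$. Define
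\begin{gather*}
P=\tfrac32(1+w)a^2,\qquad \xi=\int_0^\eta P,\qquad t=\log\xi,\qquad \Phi_0=\frac{\cH\xi}{a^2},\\
n=\frac{dN}{dt}=\frac{2\Phi_0}{3(1+w)},\qquad q=\frac{c^2}{P^2},\qquad \kappa=\xi\sqrt q=\frac{nc}{\cH}.
\end{gather*}
A dot denotes $d/dt$. The first equation in the next lemma is a form of the standard system for $\Phi$ and the curvature perturbation \cite{mukhanov}.

\begin{lemma}\label{Lnormal}
Let $y=a^2\Phi/\cH$, $\phi=y/\xi=\Phi/\Phi_0$ and $\psi=\xi^{-1/2}y$. Equation \eqref{main} is equivalent to each of
\begin{equation}\label{normal}
y_{\xi\xi}=q\Delta y,\qquad \ddot\phi+\dot\phi=\kappa^2\Delta\phi,\qquad \ddot\psi=\kappa^2\Delta\psi+\tfrac14\psi .
\end{equation}
Moreover $\frac35\le\Phi_0\le\frac34$ and $\frac15\le n\le\frac12$, and for $\xi\le1$
\begin{equation}\label{qbound}
C^{-1}\eta^5\le\xi\le C\eta^2,\qquad q\le C\xi^{-8/5}.
\end{equation}
Where $|\epsilon f''|\le Cf'$ the ratio $\dot\kappa/\kappa$ is bounded, and where \eqref{R} holds so is $\ddot\kappa/\kappa$.
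\end{lemma}

\begin{proof}
By \eqref{bg}, $y_\xi=\Phi+\frac{2}{3(1+w)}(\Phi+\Phi_N)$ and
\[
\tfrac32(1+w)\partial_Ny_\xi=\Phi_{NN}+\big(\tfrac52-\tfrac32w+3c^2\big)\Phi_N+3(c^2-w)\Phi .
\]
Equation \eqref{main} says that the right hand side equals $c^2\cH^{-2}\Delta\Phi$. This is the first equation in \eqref{normal}, and the others follow by substitution.

The ratio of $\xi'$ to $(a^2/\cH)'$ is $\frac{3(1+w)}{5+3w}\in[\frac35,\frac34]$, which gives the bounds on $\Phi_0$ and $n$. The ratio of the logarithmic derivatives of $a^2/\cH\asymp\xi$ and $1/\cH\asymp\eta$ is $\frac{5+3w}{1+3w}\in[2,5]$. Since $\kappa\le C\eta$, this gives \eqref{qbound}. Finally
\begin{gather}
\partial_N\Phi_0=\tfrac32(1+w)-\tfrac12(5+3w)\Phi_0,\label{Phi0}\\
\frac{\dot\kappa}{\kappa}=1-n\Big(2-3(c^2-w)+\frac{3(\epsilon+f)f''}{2f'}\Big).\label{kdot}
\end{gather}
The last assertion follows from \eqref{kdot} and its derivative, because $w_N$ and $n_N$ are bounded.
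\end{proof}

The homogeneous solutions of \eqref{main} are therefore spanned by $\Phi_0$ and $\cH/a^2$. Conditions on $\kappa$ are translated into conditions on $f$ by means of
\begin{equation}\label{dict}
\kappa\asymp m^{1/3}\sqrt{f'/\epsilon},\qquad \frac{d\log\epsilon}{dt}=-2\Phi_0 .
\end{equation}
In particular \eqref{W} is equivalent to $\int^\infty\kappa^{-1}dt<\infty$. Likewise \eqref{F} is equivalent to $\int^\infty\kappa^2dt<\infty$. Indeed $m\ge\epsilon$ for $\epsilon\le1$, while \eqref{F} implies $f=O(\epsilon^{4/3})$ and hence $m\asymp\epsilon$ there.

Each Fourier coefficient of $y$ satisfies the mode equation
\begin{equation}\label{mode}
\hat y_{\xi\xi}+|k|^2q\hat y=0 .
\end{equation}
Let $S_k(\xi)$ be the matrix taking $(\hat y,\hat y_\xi)$ at $1$ to its value at $\xi$. Its determinant is one, so $\|S_k^{-1}\|=\|S_k\|$. The energy
\begin{equation}\label{E1}
E_1=|\hat y_\xi|^2+|k|^2q|\hat y|^2\quad\text{satisfies}\quad\partial_\xi E_1=|k|^2q_\xi|\hat y|^2 .
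\end{equation}
Thus $\|S_k\|\le C\jk$ on compact time intervals, and the $H^{s+1}\times H^s$ norms of the Cauchy data at any two fixed times are equivalent.

The classical Liouville-Green approximation \cite{olver} will be used in the following form.

\begin{lemma}\label{LLG}
Let $\ddot u+\omega^2u=gu$ on an interval $I$, with $\omega>0$. Put $\gamma=\omega^{-1/2}$, $\theta=\int\omega\,dt$ and $X=u/\gamma$. Then
\begin{equation}\label{liouville}
X_{\theta\theta}+X=(\gamma^4g-\gamma^3\ddot\gamma)X,\qquad X_\theta=\gamma\dot u-\dot\gamma u .
\end{equation}
Write $X=A\cos\theta+B\sin\theta$ and $X_\theta=-A\sin\theta+B\cos\theta$. Suppose that $\mathcal R=|\gamma^2g-\gamma\ddot\gamma|$ has integral at most $K$ over $I$. Then the values of $|(A,B)|$ at any two times differ at most by a factor $e^K$. If $I=[t_0,\infty)$, then $(A,B)$ has a limit $(A_\infty,B_\infty)$, from which it differs at most by $e^K|(A_\infty,B_\infty)|\int_t^\infty\mathcal R$.
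\end{lemma}

\begin{proof}
Differentiating $u=\gamma X$ twice gives \eqref{liouville}. Hence $|(\dot A,\dot B)|\le\mathcal R|(A,B)|$, and Gronwall's inequality applies in both directions.
\end{proof}

\section{Asymptotics near the singularity}\label{sing}

The powers of $\eta$ in the expansions of \cite{AR} are replaced here by iterated integrals, as in the long-wavelength expansions of the physics literature (see e.g.\ \cite{bozza}). Put $u_0=1$ and $v_0=\xi$. For $j\ge1$ let
\[
\partial_\xi^2u_j=qu_{j-1},\qquad\partial_\xi^2v_j=qv_{j-1},\qquad u_j(0)=v_j(0)=\partial_\xi v_j(0)=0,
\]
with $\partial_\xi u_j(1)=0$ for $j=1,2$ and $\partial_\xi u_j(0)=0$ for $j\ge3$.

Each step integrates twice a function bounded by a multiple of $\xi^{\alpha-2}$, where by \eqref{qbound} $\alpha=2j/5$ for $u_j$ and $\alpha=1+2j/5$ for $v_j$. The first integration starts at $1$ precisely when $\alpha<1$. The step produces a factor $|\alpha(\alpha-1)|^{-1}\le Cj^{-2}$. So the functions are well defined, and for $\xi\le1$
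\begin{equation}\label{uv}
|u_j|+\xi|\partial_\xi u_j|+\xi^{-1}|v_j|+|\partial_\xi v_j|\le\frac{C^{j+1}\xi^{2j/5}}{(j!)^2}.
\end{equation}

\begin{theorem}\label{Tsing}
Suppose that \eqref{H} holds. For each smooth solution of \eqref{main} there is a unique pair $\Psi_1,\Psi_2\in C^\infty(T^3)$ such that for every $J\ge1$
\begin{equation}\label{expansion}
\Phi=\frac{\cH}{a^2}\sum_{j<J}\big(u_j\Delta^j\Psi_1+v_j\Delta^j\Psi_2\big)+O(\xi^{2J/5-1})
\end{equation}
uniformly on $T^3$ as $\eta\to0$. The expansion may be differentiated any number of times in space and once with respect to $t$. Every pair of smooth functions arises from exactly one smooth solution.
\end{theorem}

\begin{proof}
By \eqref{uv} the series $U_k=\sum(-|k|^2)^ju_j$ and $V_k=\sum(-|k|^2)^jv_j$ converge for $\xi\le 1$ and solve \eqref{mode}. Let $F_k$ be the matrix with columns $(U_k,\partial_\xi U_k)$ and $(V_k,\partial_\xi V_k)$. Its determinant is constant and tends to one as $\xi\to0$. Hence
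\begin{equation}\label{Fk}
\|F_k(\xi)^{\pm1}\|\le C\xi^{-1}\exp(C|k|\xi^{1/5}),\qquad\xi\le1 .
\end{equation}

Next, $q=f'/P^2$, the density is a decreasing function of $\xi$, and $\log P$ and $\log\epsilon$ have bounded $t$-derivatives. So \eqref{H} shows that the negative part of $\partial_\xi\log q$ has integral at most $C(1+|\log\xi|)$ over $[\xi,1]$. By \eqref{E1} there is an $M$ with $E_1(\xi)\le C\xi^{-2M}E_1(1)$. This bounds $\hat y_\xi$, and integration then bounds $\hat y$. The result is
\[
\|S_k(\xi)^{\pm1}\|\le C\jk\xi^{-M},\qquad\xi\le1 .
\]
Now use $F_k(\xi)=S_k(\xi)F_k(1)$. Taking $\xi=\jk^{-5}$ and applying \eqref{Fk} shows that $F_k(1)^{\pm1}$ is bounded by a fixed power of $\jk$. The same then holds for $F_k(\xi)$ on $[\jk^{-5},1]$. Consequently the formula
\begin{equation}\label{rep}
\hat y=U_k\hat\Psi_1+V_k\hat\Psi_2
\end{equation}
defines a bijection between smooth solutions and pairs of smooth functions.

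It remains to estimate the difference between $U_k$ or $V_k$ and the sum of its first $J$ terms. For $\xi\le\jk^{-5}$ it is at most $C_J\jk^{2J}\xi^{2J/5}$ by \eqref{uv}. For $\jk^{-5}\le\xi\le1$ it is bounded by a power of $\jk$, and there $1\le\jk^{2J}\xi^{2J/5}$. The same bounds hold after applying $\xi\partial_\xi$. Summing over $k$ and using $\cH/a^2\asymp\xi^{-1}$ proves \eqref{expansion}. For $J=3$ it gives
\[
y=\Psi_1+u_1\Delta\Psi_1+u_2\Delta^2\Psi_1+\xi\Psi_2+O(\xi^{6/5}),
\]
which determines first $\Psi_1$ and then $\Psi_2$.
\end{proof}

Since $f'\le1$, the integral of the positive part of $f''/f'$ exceeds that of its negative part at most by a constant. Thus \eqref{H} follows from either of the one-sided bounds $\pm\epsilon f''\le Cf'$. In particular it holds for every convex and every concave $f$.

For linear $f$ put $\nu=\frac{5+3w}{2(1+3w)}$. Then $\xi$ is proportional to $\eta^{2\nu}$ and $q$ to $\xi^{1/\nu-2}$, and evaluating the integrals recovers Theorems 1 and 2 of \cite{AR}. The next result measures exactly how many derivatives are gained or lost. Its second hypothesis holds whenever $f'$ is bounded away from zero or is decreasing at high density.

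\begin{theorem}\label{Tsob}
Suppose that \eqref{R} holds for $\epsilon\ge1$ and that $f'(\epsilon_2)\le Cf'(\epsilon_1)$ for $\epsilon_2\ge\epsilon_1\ge1$. For large $|k|$ define $\xi_k<1$ by $|k|^2\int_0^{\xi_k}\xi q\,d\xi=\frac12$, and put
\[
Z_k=q(\xi_k)^{-1/2},\qquad R_k=\partial_\xi U_k(\xi_k)/\partial_\xi V_k(\xi_k).
\]
For the other $k$ put $Z_k=1$ and $R_k=0$. Then for fixed $\eta_0>0$ and $s\in\mathbf R$
\[
\|\Phi(\eta_0)\|^2_{H^{s+1}}+\|\Phi'(\eta_0)\|^2_{H^s}\asymp\sum_k\jk^{2s}\Big(\frac{\jk^2}{Z_k}|\hat\Psi_1|^2+Z_k|\hat\Psi_2+R_k\hat\Psi_1|^2\Big).
\]
\end{theorem}

\begin{proof}
Only large $|k|$ need be considered. Since $\kappa\asymp c/\cH$, the second hypothesis gives $\kappa(t_1)\le Ce^{-(t_2-t_1)/10}\kappa(t_2)$ for $t_1\le t_2\le0$. Together with $|\dot\kappa|\le C\kappa$ this implies
\[
\int_{-\infty}^t\kappa^2\asymp\kappa(t)^2,\qquad\int_t^0\kappa^{-1}\le C\kappa(t)^{-1}.
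\]
With $t_k=\log\xi_k$ it follows that $|k|\kappa(t_k)\asymp1$ and that $|k|\kappa\ge C^{-1}$ on $[t_k,0]$.

Apply Lemma \ref{LLG} to $\hat\psi$ on this interval, with $\omega=|k|\kappa$ and $g=\frac14$. The integral of $\mathcal R\le C/(|k|\kappa)$ is bounded uniformly in $k$. Also $|k|(|X|^2+|X_\theta|^2)$ is comparable to
\[
E_2=|k|^2q^{1/2}|\hat y|^2+q^{-1/2}|\hat y_\xi|^2 .
\]
Thus $E_2(1)\asymp E_2(\xi_k)$.

The identity $\partial_\xi V_k=1-|k|^2\int_0^\xi qV_k$ shows that $0\le V_k\le\xi$ and $\frac12\le\partial_\xi V_k\le1$ on $(0,\xi_k]$. At $\xi_k$, formula \eqref{rep} gives
\[
\hat\Psi_1=\hat y\,\partial_\xi V_k-\hat y_\xi V_k,\qquad\hat\Psi_2+R_k\hat\Psi_1=\hat y_\xi/\partial_\xi V_k .
\]
There $|k|V_k/Z_k\le|k|\kappa(t_k)\le C$. So this triangular map and its inverse are uniformly bounded for the weights $(|k|^2/Z_k,Z_k)$, which are those of $E_2(\xi_k)$.
\end{proof}

For linear $f$ one has $Z_k\asymp|k|^{1-2\nu}$. Cauchy data in $H^{s+1}\times H^s$ then correspond exactly to $\Psi_1\in H^{s+\nu+1/2}$ and $\Psi_2+R\Psi_1\in H^{s-\nu+1/2}$, where $R$ is the Fourier multiplier $R_k$. A frequency-dependent correction of the data plays a similar role in \cite{li}.

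It is natural to ask whether Theorem \ref{Tsing} holds for every equation of state. The answer depends on the class of solutions, as it does for the Cauchy problem with an irregular propagation speed. For that problem the analytic theory is due to Colombini, De Giorgi and Spagnolo \cite{CDS}. The splitting of the time interval used above appears in \cite{CDK}, and optimal counterexamples were found by Ghisi and Gobbino \cite{GG}. In the present case the speed also affects the background. It will therefore be prescribed as a function of the Pr\"ufer angle, a familiar device in the construction of embedded eigenvalues.

\begin{theorem}\label{Topt}
(i) For every equation of state the conclusions of Theorem \ref{Tsing} hold if smooth is replaced by spatially real analytic. The series in \eqref{expansion} then converges for small $\eta$.

(ii) Let $0<w_0<1$ and let $M(\epsilon)>0$ tend to infinity as $\epsilon\to\infty$. There is an equation of state with $|\epsilon f''|\le M(\epsilon)f'$ and $f'=w_0+O(\epsilon^{-l})$ at infinity for all $l$, a background and a smooth solution of \eqref{main} such that
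\[
\limsup_{\eta\to0}\eta^l\|\Phi(\eta)\|_{H^{-l}}=\infty\qquad\text{for all }l\ge0 .
\]
\end{theorem}

\begin{proof}
(i) The identity $F_k(1)=S_k(\delta)^{-1}F_k(\delta)$ and \eqref{Fk} give $\|F_k(1)^{\pm1}\|\le C_\delta\jk\exp(C|k|\delta^{1/5})$ for every $\delta\in(0,1)$. So \eqref{rep} preserves exponential decay of Fourier coefficients in both directions. Convergence and the remainder estimate for small $\xi$ follow from \eqref{uv}.

(ii) A smooth function $c^2(N)\in(0,1]$ and a solution of \eqref{bg} on $\mathbf R$ with $0<w\le1$ define an equation of state by $f(\epsilon)=w\epsilon$, and then $f'=c^2$. Write $c^2=w_0(1+h)$. For a real solution $y$ of \eqref{mode} with frequency $k>0$ put
\[
P^{1/2}y_\xi=r\cos\theta,\qquad\sqrt{w_0}\,kP^{-1/2}y=r\sin\theta .
\]
Let $\Lambda=\sqrt{w_0}\,k/\cH$ and $\beta=P_N/(2P)$, so that $\frac12\le\Lambda_N/\Lambda\le2$ and $|\beta|\le\frac52$. Then
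\begin{equation}\label{prufer}
\theta_N=\Lambda(1+h\sin^2\theta)-\beta\sin2\theta,\qquad\frac{r_N}{r}=\beta\cos2\theta-\tfrac12\Lambda h\sin2\theta .
\end{equation}
Close the system \eqref{bg}, \eqref{prufer} by setting
\begin{equation}\label{feedback}
h=\mu\chi(N)\Lambda^{-1}\sin2\theta,
\end{equation}
where $\mu$ is a constant with $|\mu|\ge1$ and $\chi$ is smooth with $0\le\chi\le1$ and $|\chi_N|\le1$.

Suppose that $|\mu|/\Lambda\le\min\{\frac12,1-w_0\}$. Then $c^2\in(0,1]$ and $|\theta_N-\Lambda|\le4|\mu|$. Differentiating \eqref{feedback} gives $|\epsilon f''|\le C|\mu|f'$. Writing $\cos4\theta=\Lambda^{-1}\theta_N\cos4\theta+O(|\mu|/\Lambda)$ and integrating by parts shows that the integral of $\cos4\theta$ over any interval is bounded by an absolute constant. Thus
\begin{equation}\label{growth}
\frac{r_N}{r}=\beta\cos2\theta-\frac\mu2\chi\sin^22\theta,\qquad\int_{N_1}^{N_2}\sin^22\theta\,dN=\frac{N_2-N_1}{2}+O(1).
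\end{equation}

Start with $h=0$ and $w=w_0$ for $N\ge0$, and $\epsilon(0)=1$. Solve towards negative $N$, a direction in which \eqref{bg} preserves $0<w\le1$. For $j\ge9$ choose successively large numbers $L_j$, with $L_{j+1}>4L_j$. On $I_j=[-4L_j,-L_j]$ use \eqref{feedback} with
\[
\mu=j^2,\qquad k=k_j=\lceil e^{jL_j}\rceil,\qquad r(-L_j)=1,\qquad\theta(-L_j)=0 .
\]
Here $\chi$ is supported in the interior of $I_j$ and equals one on $[-3L_j,-2L_j]$. Elsewhere put $h=0$.

On $I_j$ one has $e^{3L_j}\le\epsilon\le e^{24L_j}$ and $\Lambda\ge C^{-1}e^{(j-8)L_j}$. If the $L_j$ are large enough, the smallness condition on $\mu/\Lambda$ and both stated bounds on $f$ therefore hold.

Let $y_j$ be the solution of \eqref{mode} used on $I_j$. By \eqref{growth}, $\log r\ge j^2L_j/6-8L_j$ on $[-4L_j,-3L_j]$. This interval contains a point $N_j$ with $|\sin\theta|=1$, and there
\[
|y_j(N_j)|\ge\exp(j^2L_j/6-CjL_j),\qquad\eta(N_j)\ge e^{-CL_j}.
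\]
The total variation of $\log q$ on $[-L_j,0]$ is at most $10L_j$ plus a constant fixed by the earlier stages. Take $L_j$ larger than that constant. By \eqref{E1} the data of $y_j$ at $N=0$ are then bounded by $e^{CL_j}$. Hence
\[
y=\sum_je^{-j^2L_j/12}\,y_j\cos(k_jx^1)
\]
defines a smooth solution. At $N_j$ the quantity $\eta^l\|\Phi\|_{H^{-l}}$ is at least $\exp(j^2L_j/12-C(1+l)jL_j)$, which tends to infinity.
\end{proof}

\section{Late-time asymptotics in the wave regime}\label{waves}

The homogeneous solutions being known, it suffices to consider solutions of zero spatial mean. The following theorem determines for which equations of state satisfying \eqref{R} the conclusion of Theorem 4 of \cite{AR} survives.

\begin{theorem}\label{Twave}
Suppose that \eqref{R} holds for $\epsilon\le1$. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{W} holds.
\item[(b)] There are a positive function $\Omega(\eta)$ and a continuous function $T(\eta)$ tending to infinity with the following property. For each non-zero smooth zero-mean solution of \eqref{main} there is a non-zero smooth solution of $W_{TT}=\Delta W$ such that $\|\Omega^{-1}\Phi-W(T(\eta))\|_{L^2}\to0$ as $\eta\to\infty$.
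\end{enumerate}
When they hold one can take $T=\tau:=\int_0^\eta c$ and $\Omega=(4\pi G(\epsilon+f)/c)^{1/2}$. The map $\Phi\mapsto W$ is then a bijection between the smooth zero-mean solutions of the two equations. For each $s$ the conserved norm $\|W\|_s=(\|\nabla W\|_{H^s}^2+\|W_\tau\|_{H^s}^2)^{1/2}$ is equivalent to the $H^{s+1}\times H^s$ norm of the Cauchy data of $\Phi$, and for $t\ge0$
\begin{equation}\label{rate}
\|\Omega^{-1}\Phi-W\|_{s+1}\le C\|W\|_s\int_t^\infty\kappa^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
Assume (a). Then $\tau\to\infty$, since $d\tau=\kappa\,dt$ and $\kappa+\kappa^{-1}\ge2$. For the stated $\Omega$ the function $Y=\Omega^{-1}\Phi$ equals $\kappa^{1/2}\psi$. For $k\ne0$ apply Lemma \ref{LLG} to $\hat\psi$ on $[0,\infty)$, with $\omega=|k|\kappa$, $g=\frac14$ and $\theta=|k|\tau$. By Lemma \ref{Lnormal}, $\mathcal R\le C/(|k|\kappa)$. Moreover
\[
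|k|(|X|^2+|X_\theta|^2)=|k|^2|\hat Y|^2+|\hat Y_\tau|^2 .
\]
Put $\hat W=|k|^{-1/2}(A_\infty\cos|k|\tau+B_\infty\sin|k|\tau)$. Lemma \ref{LLG} gives the equivalence of norms and \eqref{rate} for each mode, uniformly in $k$. This proves (b) and the statements following it.

Conversely, assume (b). For $l=1,2$ consider the solutions $\psi(t)\cos(lx^1)$, where
\begin{equation}\label{psil}
\ddot\psi+(l^2\kappa^2-\tfrac14)\psi=0 .
\end{equation}
A mode of a free wave which tends to zero vanishes identically. So the corresponding $W$ is unique and has the form $(A\cos lT+B\sin lT)\cos(lx^1)$. The map $\psi\mapsto(A,B)$ is linear and injective, hence surjective. Thus \eqref{psil} has complex solutions
\[
\psi_l=\Omega_1(t)\big(e^{ilT}+o(1)\big),
\]
with the same positive function $\Omega_1$ for $l=1,2$. Write $\psi_l=\rho_le^{i\vartheta_l}$. For suitable continuous branches of the phases
\begin{equation}\label{lock}
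\rho_2/\rho_1\to1,\qquad\vartheta_2-2\vartheta_1\to0,\qquad\vartheta_1\to\infty .
\end{equation}
Equation \eqref{psil} becomes
\begin{equation}\label{ermakov}
\rho_l^2\dot\vartheta_l=\text{const}>0,\qquad\ddot\rho_l=(\dot\vartheta_l^2-l^2\kappa^2+\tfrac14)\rho_l .
\end{equation}
Condition (a) will be deduced from \eqref{lock} in three steps.

\emph{Step 1.} The claim is that
\begin{equation}\label{step1}
\dot\vartheta_1=\kappa+o(1+\kappa),\qquad\text{and}\qquad\frac{\dot\psi_l}{\kappa\psi_l}\to il\ \text{ if }\kappa\to\infty .
\end{equation}
It is enough to prove this along a subsequence of an arbitrary sequence $t_j\to\infty$. Put $\lambda_j=1+\kappa(t_j)$ and use the time $\bar t=\lambda_j(t-t_j)$. Since $|\dot\kappa|\le C\kappa$, it may be assumed that $\kappa/\lambda_j$ converges locally uniformly to a function $\bar\kappa(\bar t)\ge0$, and that $(2\lambda_j)^{-2}$ converges to a number $b$.

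Divide both $\psi_1$ and $\psi_2$ by the maximum of $\rho_1$ on $0\le\bar t\le1$. By \eqref{lock} the resulting functions are bounded on that interval. By the equation so are their second derivatives, and therefore also their first derivatives. Along a subsequence they converge in $C^1_{\rm loc}(\mathbf R)$ to non-trivial solutions $\bar\psi_l$ of
\[
\partial_{\bar t}^2\bar\psi_l+(l^2\bar\kappa^2-b)\bar\psi_l=0 .
\]
By \eqref{lock} these satisfy $|\bar\psi_2|=|\bar\psi_1|$ and $|\bar\psi_1|\bar\psi_2=\bar\psi_1^2$.

A zero $\bar t_0$ of $\bar\psi_1$ would be simple. To leading order $\bar\psi_2$ would then be a non-zero multiple of $|\bar t-\bar t_0|$, which is impossible for a $C^1$ function. So $\bar\psi_l=\rho e^{il\vartheta}$ with $\rho>0$ and $\vartheta_{\bar t}\ge0$, and
\[
\rho_{\bar t\bar t}=\big(l^2(\vartheta_{\bar t}^2-\bar\kappa^2)+b\big)\rho\qquad\text{for }l=1,2 .
\]
Hence $\vartheta_{\bar t}=\bar\kappa$, and evaluation at $\bar t=0$ gives the first part of \eqref{step1}. If $\kappa\to\infty$ then $\bar\kappa\equiv1$. Since $\rho^2\vartheta_{\bar t}$ is constant, $\rho$ is then constant, which gives the second part.

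\emph{Step 2.} The claim is that $\kappa\to\infty$. By \eqref{ermakov} and \eqref{step1} it suffices to show that $\rho_1\to0$. Suppose instead that the set where $\rho_1>\delta$ is unbounded above for some $\delta>0$. On this set $\dot\vartheta_1$ is bounded. By \eqref{step1}, $\kappa$ is bounded there and $\dot\vartheta_1^2-\kappa^2\to0$. So $\ddot\rho_1\ge\delta/8$ at all sufficiently late points of the set.

By convexity no late component of the set is a bounded interval, and so it contains a half-line. There $\rho_1$ grows at least quadratically. By \eqref{ermakov} this makes $\dot\vartheta_1$ integrable, contradicting $\vartheta_1\to\infty$.

\emph{Step 3.} Suppose that $I(t)=\int_0^t\kappa^{-1}$ tends to infinity. Put $\gamma=\kappa^{-1/2}$ and $Y_l=\psi_l/\gamma$. By \eqref{liouville}
\[
\partial_\tau^2Y_l+l^2Y_l=QY_l,\qquad Q\,d\tau=(\tfrac14\gamma^2-\gamma\ddot\gamma)\,dt .
\]
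With integrals starting at $t=0$, one has $\int|Q|\,d\tau\le CI$. Since $\gamma\dot\gamma\to0$ by Step 2, integration by parts gives
\[
\int Q\,d\tau=\int(\tfrac14\gamma^2+\dot\gamma^2)\,dt+O(1)\ge\tfrac14I+O(1).
\]
By Steps 1 and 2 the function $z_l=\partial_\tau Y_l/Y_l$ tends to $il$. Its imaginary part is $\partial_\tau\vartheta_l$, and its Riccati equation can be written as
\[
z_l-il=\frac{Q}{z_l+il}-\partial_\tau\log(z_l+il).
\]
Integrating and taking imaginary parts gives $\vartheta_l-l\tau=-\frac1{2l}\int Q\,d\tau+o(I)$. Therefore
\[
\vartheta_2-2\vartheta_1=\tfrac34\int Q\,d\tau+o(I)\ge\big(\tfrac3{16}-o(1)\big)I\to\infty .
\]
This contradicts \eqref{lock}, and so (a) holds.
\end{proof}

For linear $f$ the amplitude $\Omega$ is a multiple of $\eta^{-\nu-1/2}$ and the integral in \eqref{rate} is $O(\eta^{-1})$, as in \cite{AR}. Condition \eqref{W} holds whenever $f'$ is bounded away from zero, whether or not it converges. For instance Theorems \ref{Tsing}, \ref{Tsob} and \ref{Twave} all apply to $f'=\frac13+\frac16\sin\log\epsilon$. Together they give an isomorphism, in explicit norms, between zero-mean data at the big bang and zero-mean free waves at infinity.

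The bound on $f'''$ cannot be omitted from Theorem \ref{Twave}. To see this use \eqref{feedback} with $k=1$ and $\mu=-24$, where $\chi=0$ for $N\le0$ and $\chi=1$ for $N\ge2$. Fix a positive $\delta<\min\{w_0,1-w_0\}$ and take $\epsilon(0)$ so small that $24/\Lambda(0)\le\delta/2$. Then $|c^2-w_0|\le\delta/2$ as long as $|w-w_0|\le\delta$.

By \eqref{bg}, $w$ crosses both ends of $[w_0-\delta,w_0+\delta]$ transversally outwards. The values of $w(0)$ which lead to an exit at the two ends form disjoint, non-empty, relatively open subsets of this interval. So some value leads to no exit. It defines an equation of state with $|\epsilon f''|\le Cf'$ and $f'\to w_0$ as $\epsilon\to0$, and (a) holds.

However, \eqref{growth} gives $\log r\ge\frac72N-C$, while $\cH/a\ge C^{-1}e^{-3N}$. So the corresponding $\Phi$ is unbounded. This excludes (b), because Step 1 uses only the bound on $f''$ and would show that $\kappa^{1/2}\psi_1$ is bounded, so that $\Phi\to0$.

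\section{Late-time asymptotics outside the wave regime}\label{beyond}

In \cite{AR} a perturbation is said to freeze if it converges after multiplication by a function of time. This is only informative if the limit contains at least two different frequencies, since a single one can be normalized by hand. The equivalence of (a) and (b) below rests on a classical criterion for linear ODE \cite[Ch.~XI, \S9]{hartman}.

\begin{theorem}\label{Tfreeze}
For any equation of state the following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{F} holds.
\item[(b)] Each solution of \eqref{main} with finitely many Fourier modes converges as $\eta\to\infty$, and each trigonometric polynomial is such a limit.
\item[(c)] For some solution and some positive function $\Omega(\eta)$, the quotient $\Phi/\Omega$ converges in the sense of distributions to a limit whose Fourier series involves at least two values of $|k|$.
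\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a), which means $\int^\infty\xi q\,d\xi<\infty$. Choose $\xi_k\ge1$ such that $|k|^2\int_{\xi_k}^\infty\xi q\,d\xi\le\frac14$. By the contraction principle the equation
\[
y_k^-(\xi)=1-|k|^2\int_\xi^\infty(\tilde\xi-\xi)\,q(\tilde\xi)\,y_k^-(\tilde\xi)\,d\tilde\xi
\]
has a bounded solution on $[\xi_k,\infty)$. It solves \eqref{mode}, tends to one, and satisfies $|y_k^--1|\le\frac13$ and $|\xi\partial_\xi y_k^-|\le\frac13$. A second solution is $y_k^+=y_k^-\int_{\xi_k}^\xi(y_k^-)^{-2}$, and $y_k^+/\xi\to1$. Since $w\to0$, \eqref{Phi0} gives $\Phi_0\to\frac35$. So $\hat y=A_ky_k^++B_ky_k^-$ implies $\hat\Phi\to\frac35A_k$. This proves (b), which clearly implies (c).

Assume (c). Multiplying two Fourier coefficients by constants and taking real parts gives solutions $y_1,y_2$ of \eqref{mode}, with frequencies $|k_1|<|k_2|$, which are eventually positive and satisfy $y_1/y_2\to1$. They are positive concave functions on a half-line, and so $z_i=\xi\partial_\xi y_i/y_i$ lies in $[0,2]$ for large $\xi$. The difference $D=z_1-z_2$ satisfies
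\[
\dot D=(1-z_1-z_2)D+(|k_2|^2-|k_1|^2)\kappa^2 .
\]
At any zero of $D$ its derivative is positive, so $D$ is eventually of one sign. Its primitive $\log(y_1/y_2)$ is bounded, and hence $D$ is integrable. Integrating the equation now shows that $\kappa^2$ is integrable, which is (a).
\end{proof}

If the speed of sound increases with the density, the alternative to freezing is homogenization. No bound on higher derivatives of $f$ is needed for this.

\begin{theorem}\label{Tconvex}
Suppose that $f$ is convex near $\epsilon=0$. Then every smooth solution of \eqref{main} converges in $C^\infty(T^3)$ to a limit $\Phi_\infty$ as $\eta\to\infty$. There is a $b>0$ such that for $t\ge0$
\begin{equation}\label{decay}
|\hat\Phi|\le C\jk\big(|\hat\Phi|+|\hat\Phi'|\big)\big|_{t=0}\exp\Big(-b\int_0^t\min\{1,|k|^2\kappa^2\}\Big).
\end{equation}
All the limits are constant if and only if \eqref{F} fails.

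If in addition $f=O(\epsilon^{4/3+\delta})$ as $\epsilon\to0$ for some $\delta>0$, then every smooth function occurs as $\Phi_\infty$. In that case $\Phi\mapsto\lim a^2\Phi/\cH$ is a bijection from the smooth solutions with $\Phi_\infty=0$ onto $C^\infty(T^3)$.
\end{theorem}

\begin{proof}
By convexity $c^2$ and $w$ have the same limit. So \eqref{kdot} and $n\ge\frac15$ give $\dot\kappa\le\frac23\kappa$ at late times. Put $\omega=|k|\kappa$ and let $\phi$ be a real solution of $\ddot\phi+\dot\phi+\omega^2\phi=0$. The energy
\[
E_3=\tfrac52(\phi+\dot\phi)^2+\tfrac12\dot\phi^2+3\omega^2\phi^2\asymp\dot\phi^2+(1+\omega^2)\phi^2
\]
satisfies at late times
\[
\dot E_3=-\dot\phi^2-(5-6\dot\kappa/\kappa)\omega^2\phi^2\le-\dot\phi^2-\omega^2\phi^2\le-2b\min\{1,\omega^2\}E_3 .
\]
This proves \eqref{decay} and shows that $\dot\phi^2$ and $\omega^2\phi^2$ are integrable.

The derivative of $\phi^2+(\phi^2)\dot{}$ is $2\dot\phi^2-2\omega^2\phi^2$, so this function converges. Solving the first order equation for $\phi^2$ shows that $\phi^2$ converges, and by continuity so does $\phi$. If $k\ne0$ and \eqref{F} fails, the limit is zero because $\omega^2\phi^2$ is integrable. By \eqref{Phi0}, $\Phi_0$ converges too. Dominated convergence and \eqref{decay} now give convergence of $\Phi$ in $C^\infty$. If \eqref{F} holds, Theorem \ref{Tfreeze} provides non-constant limits.

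Under the additional hypothesis $f'(\epsilon)\le f(2\epsilon)/\epsilon=O(\epsilon^{1/3+\delta})$. By \eqref{dict}, $\kappa$ decays like a power of $\xi$. So the numbers $\xi_k$ in the preceding proof can be bounded by a power of $\jk$. The estimate for $E_3$ gives $\|S_k(\xi)^{\pm1}\|\le C\jk\xi$ for $\xi\ge1$. At $\xi_k$ the data of $y_k^-$ and $y_k^+$ are bounded and have Wronskian one. Hence $(A_k,B_k)$ decreases rapidly if and only if the Cauchy data are smooth. Also $\sup_{\xi\ge1}|y_k^-|$ is bounded by a power of $\jk$. Since $\hat\Phi_\infty=\frac35A_k$, and $\hat y\to B_k$ when $A_k=0$, the remaining assertions follow.
\end{proof}

This applies to all the overdamped equations of state of \cite{AR}. It excludes the logarithmic divergence left open there for $\sigma=\frac76$. It also shows that a second free function is present for every $\sigma>\frac13$. (The contrary conclusion for $\sigma<\frac76$ in Sect.~5 of the arXiv version of \cite{AR} comes from a sign in the exponent of the integrating factor.)

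Between the two thresholds the waves can survive with a modified dispersion relation.

\begin{theorem}\label{Tcrit}
Suppose that $\kappa\to\kappa_0\in(0,\infty]$ and $\int^\infty(\kappa^{-2}|\ddot\kappa|+\kappa^{-3}\dot\kappa^2)\,dt<\infty$. Let $\mathcal K$ be the set of $k\ne0$ with $\kappa_0|k|>\frac12$. For $k\in\mathcal K$ and a sufficiently large fixed $t_0$ put
\[
\omega_k=(|k|^2\kappa^2-\tfrac14)^{1/2},\qquad\theta_k=\int_{t_0}^t\omega_k .
\]
Every smooth solution of \eqref{main} with Fourier support in $\mathcal K$ satisfies
\[
\hat\Phi=\Phi_0\,(\xi\omega_k)^{-1/2}\big(\hat A\cos\theta_k+\hat B\sin\theta_k+\hat r(t)\big),
\]
where $A,B\in C^\infty(T^3)$ and $r(t)\to0$ in $C^\infty(T^3)$. On functions with Fourier support in $\mathcal K$, the map from Cauchy data to $(A,B)$ is an isomorphism from $H^{s+1}\times H^s$ to $H^{s+1/2}\times H^{s+1/2}$ for each $s$.
\end{theorem}

\begin{proof}
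The frequencies are discrete, so $t_0$ can be chosen such that $\omega_k\asymp|k|\kappa$ for $t\ge t_0$ and $k\in\mathcal K$. Then
\[
\frac{|\dot\omega_k|}{\omega_k}\le C\frac{|\dot\kappa|}{\kappa},\qquad\frac{|\ddot\omega_k|}{\omega_k}\le C\Big(\frac{|\ddot\kappa|}{\kappa}+\frac{\dot\kappa^2}{\kappa^2}\Big).
\]
Lemma \ref{LLG} applies to $\hat\psi$ with $\omega=\omega_k$ and $g=0$, and $\mathcal R\le C|k|^{-1}(\kappa^{-2}|\ddot\kappa|+\kappa^{-3}\dot\kappa^2)$. At $t_0$ one has $|X|^2+|X_\theta|^2\asymp|k||\hat\psi|^2+|k|^{-1}|\partial_t\hat\psi|^2$. Summation over $k$ completes the proof.
\end{proof}

To apply this result write $\kappa=\Gamma\epsilon^{-1/6}\sqrt{f'}$ with $\Gamma=n\epsilon^{1/6}/\cH$. Suppose that \eqref{R} holds and that $f'=O(\epsilon^\delta)$ at low density for some $\delta>0$. Then $w$ and its first two derivatives decay exponentially in $t$. By \eqref{Phi0} the same is true of $\Phi_0-\frac35$. Since $\partial_N\log(\epsilon^{1/6}/\cH)=w$, it is also true of $\Gamma-\Gamma_\infty$ for some $\Gamma_\infty>0$. Moreover $\eta\cH\to2$, and $a\cH^2$ has a positive limit. Hence so does $\xi/\eta^5$.

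In the critical case of \cite{AR}, $f$ has a differentiable expansion in powers beginning with $f_1\epsilon^{4/3}$. Then $\kappa-\kappa_0$, $\dot\kappa$ and $\ddot\kappa$ decay exponentially, and $5\kappa_0=c_*:=\lim\eta c$. Thus each $\theta_k$ differs from an affine function of $\log\eta$ by $o(1)$. By Theorem \ref{Tcrit} and dominated convergence, the part of $\Phi$ with $c_*|k|>\frac52$ has the form
\[
\eta^{-5/2}\big(W(\log\eta,x)+o(1)\big),\qquad W_{TT}=c_*^2\Delta W+\tfrac{25}4W .
\]
Any smooth solution $W$ of this Klein-Gordon equation with the same Fourier support can be prescribed.

The finitely many remaining modes are covered by a classical result \cite[Ch.~XI, \S9]{hartman}. If $\int^\infty t|g|\,dt<\infty$, the equation $\ddot u=(\mu^2+g)u$ has solutions asymptotic to $e^{\pm\mu t}$ when $\mu>0$, and to $1$ and $t$ when $\mu=0$. So each of these modes has a basis asymptotic to
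\[
\eta^{-\frac52\pm\sqrt{\frac{25}4-c_*^2|k|^2}},
\]
or to $\eta^{-5/2}$ and $\eta^{-5/2}\log\eta$ if the root vanishes. This completes the description of the critical case. The exponents agree with those of the Newtonian model with adiabatic index $\frac43$ in \cite[\S15.9]{weinberg}.

Suppose next that $\kappa\to0$ and that \eqref{F} fails. For $k\ne0$ take the mode solution with $\phi=1$ and $\dot\phi=0$ at a time after which $|k|\kappa<\frac12$. Then $z=\dot\phi/\phi$ satisfies $\dot z=-z-z^2-|k|^2\kappa^2$. It remains in $[-\frac12,0]$ and tends to zero. The logarithmic derivative of $(1+z)\phi$ is $-|k|^2\kappa^2/(1+z)$. Hence
\[
\phi=\exp\Big(-(|k|^2+o(1))\int_0^t\kappa^2\Big),
\]
which is the decay law of the heat equation in the time $\int\kappa^2dt$.

All these possibilities occur in the family given by $f'=\epsilon^{1/3}|\log\epsilon|^\alpha$ at low density. For this family $\kappa\asymp t^{\alpha/2}$, $\dot\kappa=O(\kappa/t)$ and $\ddot\kappa=O(\kappa/t^2)$, and the results above give the following list.
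\begin{center}
\begin{tabular}{ll}
$\alpha>2$ & free waves\\
$0<\alpha\le2$ & waves whose phases no change of time makes free\\
$\alpha=0$ & Klein-Gordon waves in logarithmic time\\
$-1\le\alpha<0$ & diffusive decay to a constant\\
$\alpha<-1$ & freezing
\end{tabular}
\end{center}
Thus the single bifurcation at $\sigma=\frac13$ opens into five regimes. When both \eqref{W} and \eqref{F} fail and $\kappa$ oscillates without a limit, Theorem \ref{Tconvex} still gives homogenization for convex $f$, but no parametrization by late-time data is claimed.

\end{document}
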